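\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Minkowski's bound for Euclidean minima]{Sharpness of Minkowski's bound for Euclidean minima of totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the constant in Minkowski's bound $M(K)\leq 2^{-n}\sqrt{D_K}$ for the Euclidean minimum of a totally real field of degree $n$ is best possible for every $n\leq 10$, by computing $M(K)$ exactly in infinite families of fields. Under the $abc$ conjecture, the constant cannot be lowered in any degree.
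\end{abstract}

\maketitle

\section{Introduction}

One of the oldest applications of the geometry of numbers concerns division with remainder in a number field $K$. The size of the worst remainder is measured by the \textit{Euclidean minimum}
$$M(K)=\sup_{x\in K}\ \inf_{a\in\mathcal O_K}|N(x-a)|.$$
Minkowski's conjecture on inhomogeneous linear forms states that every translate of a lattice $\Lambda\subset\R^n$ contains a point $y$ with $|y_1\cdots y_n|\leq 2^{-n}\det\Lambda$. For a totally real field of degree $n$ and discriminant $D_K$ it gives
\begin{equation}\label{minkowski}
M(K)\leq 2^{-n}\sqrt{D_K}.
\end{equation}
The conjecture is a theorem for $n\leq 10$, by the work of Minkowski, Remak, Dyson, Skubenko, McMullen \cite{Mc}, Hans-Gill, Raka and Sehmi, and Kathuria and Raka \cite{KR}.

For general lattices the constant $2^{-n}$ is forced by the example $\Z^n$. This lattice does not come from a field, however, and one may ask whether the constant in \eqref{minkowski} can be lowered. For $n=2$ it cannot: Heinhold \cite{He} showed that $M(\Q(\sqrt{k^2+1}))=k/2$ when $k$ is odd and $k^2+1$ is squarefree. Further quadratic families can be found in \cite{BSD} and in the survey \cite{Le}.

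For $n\geq 3$ the answer is less clear, since Shapira \cite{Sh1} proved that almost every lattice has inhomogeneous minimum zero. Cerri \cite{Ce1} showed that $M(K)$ is rational in these degrees, and he \cite{Ce2} and Lezowski \cite{Lz} computed it for many fields of small discriminant and degree at most 8.

The closest result to our question is due to Cassels \cite{Ca}; see also \cite{Sh2}. He proved that the constant $2^{-n}$ is not isolated, using the orders $\Z[\theta]$ with $(\theta-a_1)\cdots(\theta-a_n)=\pm1$ and the integers $a_i$ far apart. To conclude anything about $M(K)$ one needs such an order to be the full ring of integers. Its discriminant has degree $2n-2$ in each $a_i$, and already for $n=3$ this is beyond the classical squarefree sieve. We know of no earlier answer to the question for any $n\geq3$. In this note we prove the following:

\begin{theorem}\label{main}
Let $2\leq n\leq 10$ or $n\in\{12,14\}$, and let $\varepsilon>0$. There are infinitely many totally real fields $K$ of degree $n$ such that
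$$(1-\varepsilon)\,2^{-n}\sqrt{D_K}<M(K)<2^{-n}\sqrt{D_K}.$$
If the $abc$ conjecture holds, then the same is true for every $n\geq 2$.
\end{theorem}

In particular, for each $n\leq 10$ the supremum of $M(K)/\sqrt{D_K}$ over totally real fields of degree $n$ equals $2^{-n}$. For the fields that we construct we also obtain the exact value of $M(K)$, and show that it is attained at a single point modulo $\mathcal O_K$ (Proposition \ref{exact}). Corollary \ref{cubic} gives a cubic example.

We work with the roots of $t(\theta-a_1)\cdots(\theta-a_n)=1$, where the $a_i$ are fixed and $t$ varies. The case $t=1$ is that of Cassels, and related polynomials were used by Duke \cite{Du} to construct fields with large class numbers. As in Cassels's examples, there are many explicit units and many nearly diagonal bases. Any one of these bases bounds the Euclidean minimum from above (Proposition \ref{upper}). For the matching lower bound we show, uniformly in $t$, that all elements of small norm in a certain class modulo 2 belong to an explicit list (Proposition \ref{small norm}).

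The advantage of the parameter $t$ is that the discriminant factors according to the critical values of $\prod(x-a_i)$. Choosing critical points so that a discriminant factors is an idea of Kedlaya \cite{Ke}. Here the roots have to be integers as well, which in several degrees we arrange by means of the Prouhet--Tarry--Escott problem (Lemma \ref{sets}).

\

That lemma is the only place where the degree is restricted. We do not know how to extend it to all $n$, and so in general our result remains conditional, the first such case being $n=11$.

\section{Euclidean minima}

In this section $K$ is any totally real field of degree $n$, and $R\subset K$ is an order of discriminant $\Delta$. We embed $K$ in $\R^n$ by its real embeddings $\sigma_1,\dots,\sigma_n$, and for $x\in\R^n$ we put
$$N(x)=x_1\cdots x_n,\qquad m_R(x)=\inf_{a\in R}|N(x-a)|.$$
Let $M(R)=\sup_{x\in K}m_R(x)$, so that $M(K)=M(\mathcal O_K)$.

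Given a $\Z$-basis $\beta_0,\dots,\beta_{n-1}$ of $R$ and an ordering $\pi_0,\dots,\pi_{n-1}$ of $1,\dots,n$, consider the matrix $C$ with entries
\begin{equation}\label{matrix}
C_{jk}=\sigma_{\pi_j}(\beta_k/\beta_j),\qquad 0\leq j,k\leq n-1.
\end{equation}
Its diagonal entries are 1, and $\sqrt\Delta=|\det C|\prod_j|\sigma_{\pi_j}(\beta_j)|$. If $\alpha=\sum x_k\beta_k$ and $y=Cx$, then $y_j=\sigma_{\pi_j}(\alpha/\beta_j)$, and hence
\begin{equation}\label{norm}
\frac{|N(\alpha)|}{\sqrt\Delta}=\frac{|y_0\cdots y_{n-1}|}{|\det C|}.
\end{equation}

\begin{prop}\label{upper}
Assume that $\sum_{k\neq j}|C_{jk}|\leq 1/6$ for each $j$, and let $\eta=\pm\beta_0\pm\dots\pm\beta_{n-1}$ for some choice of signs. Then
$$m_R(x)<2^{-n}|N(\eta)|\quad\text{for all } x\in\R^n\setminus(\eta/2+R).$$
If moreover $\eta$ has the least absolute norm in $\eta+2R$, then $M(R)=2^{-n}|N(\eta)|$, and $m_R$ takes this value exactly on $\eta/2+R$.
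\end{prop}

The proof compares two opposite vertices of a cell, a device familiar from the quadratic case.

\begin{proof}
Let $v=\eta/2$, and choose $z=\sum r_k\beta_k$ with $|r_k|\leq1/2$ and $z\equiv x-v\pmod R$. Then $z\neq0$, and both $z+v$ and $z-v$ are congruent to $x$. For $i=\pi_j$ we have
$$|z_i|\leq\tfrac7{12}|\sigma_i(\beta_j)|,\qquad |v_i|\geq\tfrac5{12}|\sigma_i(\beta_j)|.$$
Thus $z_i^2<2v_i^2$, and so $|z_i^2-v_i^2|\leq v_i^2$, with equality only when $z_i=0$. Multiplying over $i$ we get
$$m_R(x)^2\leq|N(z+v)N(z-v)|<N(v)^2.$$
This is the first claim. Under the additional assumption we have $m_R(v)=|N(v)|$, which gives the second.
\end{proof}

\section{Rings of integers}

Here we introduce our orders and find out when they are maximal.

From now on we fix $n\geq2$ and integers $b_1<\dots<b_n$. \textit{Implied constants depend only on the $b_i$}, unless indicated otherwise. Let $L$ be a positive multiple of $2n$, let $t\geq2$ be a squarefree integer, and put
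$$a_i=Lb_i,\qquad g(x)=\prod_{i=1}^n(x-a_i),\qquad F(x)=tg(x)-1.$$
For a root $\theta$ of $F$ we set
$$K=\Q(\theta),\qquad \xi_i=\frac1{\theta-a_i},\qquad R=\Z[\xi_1].$$
Directly from the definitions,
\begin{equation}\label{relations}
\xi_1\cdots\xi_n=t,\qquad \xi_i/\xi_j=1+(a_i-a_j)\xi_i.
\end{equation}

\begin{lemma}\label{basic}
a) The field $K$ is totally real of degree $n$. Its embeddings can be numbered so that
\begin{equation}\label{size}
\sigma_i(\xi_j)=\frac1{a_i-a_j}+O(L^{-2}),\qquad |\sigma_i(\xi_j)|\asymp L^{-1}\qquad(i\neq j).
\end{equation}

b) The ring $R$ is an order which is maximal at every prime dividing $t$. We have $R=\Z[\xi_i]$ for all $i$, and each $\xi_i/\xi_j$ is a unit of $R$ congruent to $1$ modulo $2R$.
\end{lemma}

\begin{proof}
By \eqref{relations}, $\xi_i$ is a root of the monic polynomial
$$f_i(X)=X^n-t\prod_{j\neq i}\bigl(1+(a_i-a_j)X\bigr),$$
which is Eisenstein at every prime $p\mid t$. Hence $K$ has degree $n$, all the $\xi_i$ are algebraic integers, and $R$ is maximal at these primes.

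Since $L\geq4$, the numbers $g(a_i-1)$ and $g(a_i+1)$ have opposite signs and absolute values greater than 1. So $F$ has a root $\sigma_i(\theta)$ in each of the disjoint intervals $(a_i-1,a_i+1)$, and a) follows.

By \eqref{relations} again, $\xi_i/\xi_j$ lies in $1+2\Z[\xi_i]$ and its inverse is an algebraic integer. It is therefore a unit of $\Z[\xi_i]$. Thus $\xi_j\in\Z[\xi_i]$ for all $i,j$, which completes the proof of b).
\end{proof}

As $f_1(X)=-X^nF(a_1+1/X)$, the discriminant $\Delta$ of $R$ equals that of $F$:
\begin{equation}\label{disc}
\Delta=n^nt^{n-1}\prod_{g'(c)=0}|tg(c)-1|.
\end{equation}
This product may have repeated factors, so we cannot simply require it to be squarefree.

Since $n\mid L$, the monic polynomial $h=g'/n$ has integer coefficients. By Rolle's theorem its roots are simple. Let $V=\{g(c):h(c)=0\}$ be the set of \textit{critical values} of $g$. It consists of nonzero algebraic integers and is stable under conjugation, and so
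$$Q(T)=\prod_{v\in V}(1-vT)$$
is a polynomial in $\Z[T]$ without repeated roots.

\begin{lemma}\label{maximal}
Assume that every prime factor of $n$ divides $t$ and that $Q(t)$ is squarefree. Then $R=\mathcal O_K$.
\end{lemma}

\begin{proof}
We use Dedekind's criterion in the form given by Uchida \cite{Uc}. Suppose that $R$ is not maximal at $p$. By Lemma \ref{basic} we have $p\nmid t$, and so also $p\nmid n$. Let $A=\Z_{(p)}[x]$. By \eqref{relations} the element $\xi_1=t\prod_{i>1}(\theta-a_i)$ is invertible in $R_{(p)}$, whence
$$R_{(p)}=\Z_{(p)}[\theta]=A/(F).$$
The ring $A$ is regular and this quotient is not. Therefore $F\in\mathfrak m^2$ for some maximal ideal $\mathfrak m$ of $A$ containing $p$. Differentiating, we get $F'=tnh\in\mathfrak m$, i.e., $h\in\mathfrak m$.

Let $Q^*(Y)=\prod_{v\in V}(Y-v)$. The polynomial $Q^*(g(x))$ and its derivative both vanish at every root of $h$. Hence $h^2$ divides $Q^*(g(x))$ in $\Z[x]$, and so $Q^*(g(x))\in\mathfrak m^2$. As $g\equiv 1/t\pmod{\mathfrak m^2}$, it follows that
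$$Q(t)=t^{|V|}Q^*(1/t)\in\mathfrak m^2.$$
But $p\notin\mathfrak m^2$, because $A/(p)=\mathbb F_p[x]$ is regular. Thus $\mathfrak m^2\cap\Z=p^2\Z$ and $p^2\mid Q(t)$, a contradiction.
\end{proof}

To find suitable $t$ we need the following theorem of Hooley and Granville.

\begin{theorem}[\cite{Ho}, \cite{Gr}]\label{sieve}
Let $W\in\Z[X]$ have no repeated roots, and assume that there is no prime whose square divides all the values of $W$. If every irreducible factor of $W$ has degree at most $3$, or if the $abc$ conjecture holds, then $W(s)$ is squarefree for a positive proportion of the positive integers $s$.
\end{theorem}

Hooley considers irreducible polynomials. He shows that the set of $s$ with $p^2\mid W(s)$ for some $p>z$ has upper density tending to 0 as $z\to\infty$ (in degrees 1 and 2 this is elementary). A large prime divides the value of at most one irreducible factor, so the reducible case follows by the Chinese remainder theorem; see also \cite{BB}.

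\

Let us call the set $B=\{b_1,\dots,b_n\}$ \textit{admissible} if all critical values of $g_B(x)=\prod_{b\in B}(x-b)$ have degree at most 3 over $\Q$.

\begin{prop}\label{many t}
Assume that $B$ is admissible or that the $abc$ conjecture holds. Then for each $L$, a positive proportion of the positive integers $t$ are squarefree and give $R=\mathcal O_K$.
\end{prop}

\begin{proof}
Let $r$ be the product of the primes dividing $n$, and let $W(X)=rXQ(rX)$. This polynomial has no repeated roots. Since $Q(0)=1$, we have $p^2\nmid W(1)$ for $p\mid n$, and $p^2\nmid W(p)$ for $p\nmid n$. The critical values of $g$ are $L^n$ times those of $g_B$, so for admissible $B$ the irreducible factors of $W$ have degree at most 3. Hence Theorem \ref{sieve} applies. Whenever $W(s)$ is squarefree, the number $t=rs$ is squarefree and satisfies the assumptions of Lemma \ref{maximal}.
\end{proof}

\begin{lemma}\label{sets}
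Admissible sets of size $n$ exist for $2\leq n\leq10$ and for $n=12,14$.
\end{lemma}

\begin{proof}
For $n\leq4$ every set is admissible, as $g_B'$ has degree at most 3. For the other cases, note that a critical value of a composition $G(H(x))$ is either a critical value of $G$ or the image under $G$ of a critical value of $H$. So $B$ is admissible whenever $g_B=G\circ H$ with $G,H\in\Z[x]$ of degree at most 4.

\textit{Case 1:} $n=6,8$. Take $B=\{\pm1,\dots,\pm n/2\}$ and $H=x^2$.

\textit{Case 2:} $n=9,12$. Take respectively
\begin{align*}
B&=\{0,\pm3,\pm5,\pm7,\pm8\}, & H&=x^3-49x,\\
B&=\{\pm1,\pm5,\pm6,\pm9,\pm10,\pm11\}, & H&=x^3-91x.
\end{align*}
Then $g_B=H(H^2-120^2)$ for the first set, and $g_B=(H^2-90^2)(H^2-330^2)$ for the second.

\textit{Case 3:} $n=5,7$. We use the classical symmetric solutions
$$S=\{-8,-7,1,5,9\},\qquad S=\{-51,-33,-24,7,13,38,50\}$$
of the Prouhet--Tarry--Escott problem (see \cite{BI}). They satisfy $\sum_{s\in S}s^k=0$ for all odd $k<n$. By Newton's identities, the elementary symmetric functions of $S$ of odd degree less than $n$ also vanish. Hence
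$$\prod_{s\in S}(z\mp s)=zP(z^2)\mp e,$$
where $e=\prod_{s\in S}s$ and $P\in\Z[x]$ has degree $(n-1)/2\leq3$. The set $B=\{s^2:s\in S\}$ has $n$ elements, and multiplying the two identities gives $g_B=xP^2-e^2$. Thus $g_B'=P\cdot(P+2xP')$, and $B$ is admissible.

\textit{Case 4:} $n=10,14$. With $S$ and $B$ as in Case 3, the polynomial of the set $S\cup(-S)$ is $g_B(x^2)$. Each of its critical values is $g_B(0)$ or a critical value of $g_B$.
\end{proof}

\section{The construction}

It remains to compute $M(R)$. In this section $B$ is arbitrary, $R$ need not be maximal, and $L$ is sufficiently large in terms of $B$. All estimates are uniform in $t$.

Let $U$ be the group generated by the units $\xi_i/\xi_j$. By a \textit{frame} we mean an ordering $\pi_0,\dots,\pi_{n-1}$ of $1,\dots,n$ together with elements
$$\beta_0\in U,\qquad\beta_k=\beta_0\,\xi_{\pi_1}\cdots\xi_{\pi_k}\quad(1\leq k\leq n-1).$$
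We read the indices $k$ modulo $n$, and we put $t_0=\dots=t_{n-2}=1$ and $t_{n-1}=t$. By \eqref{relations}, frames are characterized by the conditions $\beta_0\in U$ and
\begin{equation}\label{frame}
\beta_k\,\xi_{\pi_{k+1}}=t_k\,\beta_{k+1}\qquad\text{for all } k\in\Z/n\Z.
\end{equation}
The matrix $C$ of a frame, defined by \eqref{matrix}, depends only on $\pi$. Finally, let
$$\omega=1+\xi_1+\dots+\xi_1^{n-1}.$$

\begin{lemma}\label{frames}
For every frame the following hold.

a) The elements $\beta_k$ form a $\Z$-basis of $R$, and $\sum x_k\beta_k\in\omega+2R$ if and only if all the $x_k$ are odd integers.

b) For $1\leq d\leq n-1$ we have
$$C_{j,j+d}\ll\prod_{l=j}^{j+d-1}(t_lL)^{-1}.$$
In particular, the off-diagonal entries of $C$ are $O(L^{-1})$, and $\det C=1+O(L^{-2})$.
\end{lemma}

\begin{proof}
a) Let $\xi=\xi_{\pi_0}$ and $u_l=\xi/\xi_{\pi_l}=1+(a_{\pi_0}-a_{\pi_l})\xi$. Multiplication by the unit $\beta_0^{-1}u_1\cdots u_{n-1}$ takes $\beta_k$ to $\xi^ku_{k+1}\cdots u_{n-1}$. This is an integral polynomial in $\xi$ of degree $n-1$ whose lowest term is $\xi^k$. These $n$ elements are thus obtained from the basis $1,\xi,\dots,\xi^{n-1}$ of $R$ by a unitriangular matrix, and so the $\beta_k$ form a basis. The second claim holds because $\beta_k\equiv\xi_1^k\pmod{2R}$ for $0\leq k\leq n-1$ by Lemma \ref{basic}.

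b) By \eqref{frame} we have $\beta_{j+d}/\beta_j=\prod_{l=j}^{j+d-1}\xi_{\pi_{l+1}}/t_l$. None of the indices $\pi_{l+1}$ equals $\pi_j$, so we can apply \eqref{size} to each factor.
\end{proof}

The main step is to determine all elements of small norm in the class of $\omega$.

\begin{prop}\label{small norm}
Let $\alpha\in\omega+2R$ be such that $|N(\alpha)|\leq2\sqrt\Delta$. Then $\alpha=\pm\beta_0\pm\dots\pm\beta_{n-1}$ for some frame and some choice of signs.
\end{prop}

\begin{proof}
For each frame write $\alpha=\sum x_k\beta_k$ and $y=Cx$. The $x_k$ are odd, so $\alpha\neq0$ and all $y_k=\sigma_{\pi_k}(\alpha/\beta_k)$ are nonzero. The vectors $y$ lie in the union of the finitely many lattices $C\Z^n$, and hence we can choose a frame for which $\sum|y_k|$ is least. We shall show in turn that $y_{k+1}\ll t_kL|y_k|$, that $x_k\ll|y_k|$, and that $x_k=\pm1$.

a) $y_{k+1}\ll t_kL|y_k|$: Fix $k\in\Z/n\Z$ and let $i=\pi_k$, $j=\pi_{k+1}$. Interchange $\pi_k$ and $\pi_{k+1}$, replace $\beta_k$ by
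$$\beta_k'=\beta_k\xi_j/\xi_i=t_k\beta_{k+1}/\xi_i,$$
and keep the other $\beta_l$. We have $\beta_{k-1}\xi_j=t_{k-1}\beta_k'$ and $\beta'_k\xi_i=t_k\beta_{k+1}$, and the remaining relations in \eqref{frame} are unaffected. Since $\xi_j/\xi_i\in U$, the result is again a frame. Its vector $y'$ differs from $y$ only in the entries
$$y_k'=\sigma_j(\alpha/\beta_k')=\frac{\sigma_j(\xi_i)}{t_k}\,y_{k+1},\qquad
y_{k+1}'=\sigma_i(\alpha/\beta_{k+1})=\frac{t_k}{\sigma_i(\xi_j)}\,y_k.$$
By minimality and \eqref{size},
$$|y_k|+|y_{k+1}|\leq|y_k'|+|y'_{k+1}|\leq\tfrac12|y_{k+1}|+O(t_kL|y_k|),$$
which proves the claim.

b) $x_k\ll|y_k|$: Let $Y=\operatorname{diag}(y_0,\dots,y_{n-1})$ and $E=Y^{-1}CY$. The entries of $E$ are $C_{j,j+d}\,y_{j+d}/y_j$, and they are $O(1)$ by a) and Lemma \ref{frames}. As $\det E=\det C\geq1/2$, the entries of $E^{-1}$ are also $O(1)$. The equation $Cx=y$ says that $E(Y^{-1}x)=(1,\dots,1)^T$, and so $x_k/y_k\ll1$.

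c) $x_k=\pm1$: Since $|x_k|\geq1$, part b) gives $|y_k|\gg1$ for all $k$. On the other hand, \eqref{norm} and our assumption on $N(\alpha)$ give $y_0\cdots y_{n-1}\ll1$. Hence every $y_k$ is $O(1)$, and by b) so is every $x_k$. It follows that $y_k=x_k+O(L^{-1})$, and \eqref{norm} now yields
$$|x_0\cdots x_{n-1}|=\frac{|N(\alpha)|}{\sqrt\Delta}+O(L^{-1})<3.$$
The left-hand side is an odd integer, so it equals 1.
\end{proof}

Up to units, this leaves finitely many candidates for the least norm. We shall see that only the following two matter:
\begin{align*}
\eta_+&=1+\xi_2+\xi_2\xi_3+\dots+\xi_2\xi_3\cdots\xi_n,\\
\eta_-&=1-\xi_{n-1}+\xi_{n-1}\xi_{n-2}-\dots+(-1)^{n-1}\xi_{n-1}\xi_{n-2}\cdots\xi_1.
\end{align*}

\begin{prop}\label{exact}
Let $\gamma=\sum_{i=1}^{n-1}(b_{i+1}-b_i)^{-1}$. If $L$ is a sufficiently large multiple of $2n$ and $t\geq L$ is squarefree, then
$$M(R)=2^{-n}\min\bigl(|N(\eta_+)|,|N(\eta_-)|\bigr)=\Bigl(1-\frac\gamma L+O(L^{-2})\Bigr)2^{-n}\sqrt\Delta.$$
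This is also the maximum of $m_R$ on $\R^n$, and it is attained exactly on $\omega/2+R$.
\end{prop}

\begin{proof}
Consider a frame and an element $\eta=\sum s_k\beta_k$ with $s_k=\pm1$. For $0\leq j\leq n-2$ we have $C_{j,j+1}=\sigma_{\pi_j}(\xi_{\pi_{j+1}})$. Since $t\geq L$, all other off-diagonal entries of $C$ are $O(L^{-2})$ by Lemma \ref{frames}. Thus \eqref{norm} and \eqref{size} give
\begin{equation}\label{expansion}
\frac{|N(\eta)|}{\sqrt\Delta}=1+\frac{\Gamma(\pi,s)}L+O(L^{-2}),\qquad
\Gamma(\pi,s)=\sum_{j=0}^{n-2}\frac{s_js_{j+1}}{b_{\pi_j}-b_{\pi_{j+1}}}.
\end{equation}
In particular $|N(\eta)|<2\sqrt\Delta$. By Proposition \ref{small norm}, the least absolute norm in $\omega+2R$ is therefore attained at one of these elements $\eta$. As $\Gamma$ takes finitely many values, which do not depend on $L$ or $t$, for large $L$ this element must minimize $\Gamma$.

To find the minimum of $\Gamma$, view $b_{\pi_0},\dots,b_{\pi_{n-1}}$ as a path. Each of its $n-1$ edges spans an interval, which is a union of some of the $n-1$ gaps $[b_i,b_{i+1}]$. A block of $q$ consecutive gaps contains $q+1$ vertices, and so at most $q$ edges. Hence any $r$ edges together cover at least $r$ gaps. By Hall's marriage theorem, there is a bijection assigning to each edge a gap contained in it.

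Consequently $\Gamma(\pi,s)\geq-\gamma$, with equality if and only if every edge is a single gap and every term of $\Gamma$ is negative. This means that either $\pi$ is increasing and the signs are all equal, or $\pi$ is decreasing and the signs alternate. The corresponding elements are $\pm\beta_0\eta_+$ and $\pm\beta_0\eta_-$.

So one of $\eta_+,\eta_-$ has the least absolute norm in $\omega+2R$. By Lemma \ref{frames} we may apply Proposition \ref{upper} to it, and \eqref{expansion} gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B$ from Lemma \ref{sets}, or arbitrarily if the $abc$ conjecture is assumed. By Proposition \ref{exact} we can fix $L$ such that
$$1-\varepsilon<2^nM(R)/\sqrt\Delta<1$$
for all squarefree $t\geq L$. By Proposition \ref{many t}, infinitely many of these $t$ give $R=\mathcal O_K$, and then $M(R)=M(K)$ and $\Delta=D_K$. By \eqref{disc}, $\Delta$ is strictly increasing for large $t$, so we obtain infinitely many distinct fields.
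\end{proof}

Since $\Delta$ has degree $2n-2$ in $t$, the proof in fact produces $\gg_{n,\varepsilon}X^{1/(2n-2)}$ such fields with $D_K\leq X$ for large $X$.

\

The norms in Proposition \ref{exact} are resultants and are easy to evaluate for a given $B$. We conclude with the simplest cubic case.

\begin{cor}\label{cubic}
Let $L$ be a sufficiently large multiple of $6$, and let $t\geq L$ be a multiple of $3$ such that $t\,(4L^6t^2/27-1)$ is squarefree. The field $K$ generated by a root of $X^3+tL^2X^2-t$ is totally real, has discriminant $t^2(4L^6t^2-27)$, and
$$M(K)=\frac{(L-1)(2L^2-2L+1)\,t^2-(L-1)(L-2)\,t-1}8.$$
\end{cor}

\begin{proof}
Take $B=\{-1,0,1\}$. The given polynomial is $f_2$, and $Q(T)=1-4L^6T^2/27$, so $R=\mathcal O_K$ by Lemma \ref{maximal}. The discriminant is given by \eqref{disc}.

Let $m=L-1$ and $q(x)=x^2-mx-m$. Then $\eta_+=q(\theta)/(\theta(\theta-L))$, $N(\theta)=N(\theta-L)=1/t$, and $g\equiv m^2-Lx\pmod q$. Hence
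$$N(\eta_+)=\prod_{q(\rho)=0}(tm^2-1-tL\rho)=1-m(L-2)t-m(m^2+L^2)t^2.$$
The substitution $\theta\mapsto-\theta$ shows that $N(\eta_-)$ is the same expression with $t$ replaced by $-t$. Thus $|N(\eta_-)|<|N(\eta_+)|$, and Proposition \ref{exact} gives the formula.
\end{proof}

\begin{thebibliography}{BSD}

\bibitem[BSD]{BSD} E. S. Barnes, H. P. F. Swinnerton-Dyer, \textit{The inhomogeneous minima of binary quadratic forms (I)}, Acta Math. \textbf{87} (1952), 259--323.

\bibitem[BB]{BB} A. R. Booker, T. D. Browning, \textit{Square-free values of reducible polynomials}, Discrete Anal. (2016), Paper No. 8.

\bibitem[BI]{BI} P. Borwein, C. Ingalls, \textit{The Prouhet--Tarry--Escott problem revisited}, Enseign. Math. (2) \textbf{40} (1994), 3--27.

\bibitem[Ca]{Ca} J. W. S. Cassels, \textit{The product of $n$ inhomogeneous linear forms in $n$ variables}, J. London Math. Soc. \textbf{27} (1952), 485--492.

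\bibitem[Ce1]{Ce1} J.-P. Cerri, \textit{Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1}, J. Reine Angew. Math. \textbf{592} (2006), 49--62.

\bibitem[Ce2]{Ce2} J.-P. Cerri, \textit{Euclidean minima of totally real number fields: algorithmic determination}, Math. Comp. \textbf{76} (2007), 1547--1575.

\bibitem[Du]{Du} W. Duke, \textit{Extreme values of Artin $L$-functions and class numbers}, Compositio Math. \textbf{136} (2003), 103--115.

\bibitem[Gr]{Gr} A. Granville, \textit{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. (1998), no. 19, 991--1009.

\bibitem[He]{He} J. Heinhold, \textit{Verallgemeinerung und Versch\"arfung eines Minkowskischen Satzes}, Math. Z. \textbf{44} (1939), 659--688.

\bibitem[Ho]{Ho} C. Hooley, \textit{On the power free values of polynomials}, Mathematika \textbf{14} (1967), 21--26.

\bibitem[KR]{KR} L. Kathuria, M. Raka, \textit{On conjectures of Minkowski and Woods for $n=10$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{132} (2022).

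\bibitem[Ke]{Ke} K. S. Kedlaya, \textit{A construction of polynomials with squarefree discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3025--3033.

\bibitem[Le]{Le} F. Lemmermeyer, \textit{The Euclidean algorithm in algebraic number fields}, Expo. Math. \textbf{13} (1995), 385--416.

\bibitem[Lz]{Lz} P. Lezowski, \textit{Computation of the Euclidean minimum of algebraic number fields}, Math. Comp. \textbf{83} (2014), 1397--1426.

\bibitem[Mc]{Mc} C. T. McMullen, \textit{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005), 711--734.

\bibitem[Sh1]{Sh1} U. Shapira, \textit{A solution to a problem of Cassels and Diophantine properties of cubic numbers}, Ann. of Math. (2) \textbf{173} (2011), 543--557.

\bibitem[Sh2]{Sh2} U. Shapira, \textit{Full escape of mass for the diagonal group}, Int. Math. Res. Not. (2017), no. 15, 4704--4731.

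\bibitem[Uc]{Uc} K. Uchida, \textit{When is $\Z[\alpha]$ the ring of the integers?}, Osaka J. Math. \textbf{14} (1977), 155--157.

\end{thebibliography}

\end{document}
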